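\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{not-dfn}[thm]{Notation-Definition}
\newtheorem{not-set}[thm]{Notation-Setting}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Pic}{Pic}
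\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\df}{def}

\title[Genus changes, fields of definition, and Picard schemes]{On genus changes, fields of definition, and Picard schemes over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a regular proper geometrically integral curve over a field $K$ of characteristic $p$, and let $K'/K$ be a modular purely inseparable extension, such as the perfect closure.
We find elements $\alpha_{1},\ldots,\alpha_{s}$ of $K'$, of degrees $d_{1},\ldots,d_{s}$ over $K$, such that the genus change of $C$ along $K'/K$ equals $\sum(d_{j}-1)/2$ and already takes place over $K(\alpha_{1},\ldots,\alpha_{s})$.
If $K'\supset K^{1/p}$, the Jacobian number of $C$ equals $\sum d_{j}$.
We determine which families $(\alpha_{j})$ occur, and we show that the step-by-step form of the formula characterizes modular extensions.
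As a corollary, we obtain the optimal bound, in terms of the Jacobian number, for the degree of the extension needed to make the normalization of $C$ smooth.
The proof uses a calculation of conductors, valid in every dimension, which extends that of Nagamachi and Takamatsu for extensions of degree $p$.
We also show that, over the perfect closure, the affine part of the Picard scheme of $C$ is a product of Witt groups, and we list the products which occur.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $C$ be a curve which is regular, proper, and geometrically integral over a field $K$ of characteristic $p>0$.
For a purely inseparable extension $M/K$, write $C(M)$ for the normalization of $C\otimes_{K}M$ and $g(M)$ for its arithmetic genus.
Tate \cite{Ta} showed that the genus change $g(K)-g(M)$ is a multiple of $(p-1)/2$.
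St\"ohr \cite[Proposition 3.5]{St} showed that, along the tower $K\subset K^{1/p}\subset K^{1/p^{2}}\subset\cdots$, each genus change is at least $p$ times the next one.
Patakfalvi and Waldron \cite{PW} extended Tate's divisibility to conductors of varieties of any dimension (see also \cite{JW}).

Nagamachi and Takamatsu \cite[Theorem 0.2]{NT} calculated conductors and $\delta$-invariants for extensions of degree $p$.
From this calculation they deduced St\"ohr's inequality for the towers $K(B^{1/p^{i}})$, where $B$ is part of a $p$-basis of $K$.
When $[K:K^{p}]<\infty$, they also deduced the formula
\begin{equation}\label{NTformula}
\jac(C)=\frac{2p}{p-1}\bigl(g(K)-g(K^{1/p})\bigr)
\end{equation}
for the Jacobian number \cite[Theorem 0.3]{NT}.
More recently, Hilario and St\"ohr \cite{HS} and Hilario \cite{Hi} obtained sharp bounds for the number of Frobenius pullbacks which make a non-smooth point separable.
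These results bound the exponent of the smallest $M$ for which $C(M)$ is smooth.
They give no bound for its degree which is independent of $K$.

In this paper, we give a formula for the genus change which also describes the field over which the change takes place.
Let $K'/K$ be a purely inseparable extension, not necessarily finite, and put $K'_{i}:=K'\cap K^{1/p^{i}}$.
Recall that $K'/K$ is {\it modular} if $K'$ and $K^{1/p^{i}}$ are linearly disjoint over $K'_{i}$ for every $i$ (cf.\,\cite{Sw}, \cite{Wa}).
Tensor products of simple extensions are modular, and so are $K(B^{1/p^{n}})$ and $K^{1/p^{n}}$ for $n\leq\infty$.

\begin{thm}[See Theorem \ref{main}, which includes the local case]\label{intro1}
Suppose that $K'/K$ is modular.
Then there exist $\alpha_{1},\ldots,\alpha_{s}\in K'\setminus K$ such that the following hold, where $d_{j}:=[K(\alpha_{j}):K]$:
\begin{enumerate}
\item
For every $i\geq0$, we have
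$$g(K)-g(K'_{i})=\sum_{j=1}^{s}\frac{d_{j}-\max\{1,d_{j}/p^{i}\}}{2},\quad\text{and}\quad g(K)-g(K')=\sum_{j=1}^{s}\frac{d_{j}-1}{2}.$$
\item
We have $g(K(\alpha_{1},\ldots,\alpha_{s}))=g(K')$.
More precisely, $K(\alpha_{1},\ldots,\alpha_{s})$ is the smallest subextension $E$ of $K'/K$ with $g(E\cap K^{1/p^{i}})=g(K'_{i})$ for all $i$.
\item
If $K'\supset K^{1/p}$, then $\jac(C)=\sum_{j}d_{j}$.
\end{enumerate}
\end{thm}

For odd $p$, the theorem says that $C$ behaves in these respects like the curve $y^{2}=\prod_{j}(x-\alpha_{j})^{d_{j}}$.
For $K'=K^{1/p}$, assertions 1 and 3 give (\ref{NTformula}) over any field.
For $K'=K^{1/p^{\infty}}$, the mere existence of powers $d_{j}$ of $p$ satisfying assertion 1 is equivalent to the results of Tate and St\"ohr.
The new points are assertion 2, which realizes these numbers as degrees of generators of a canonical field, and the range of $K'$.
Assertion 2 implies that $C(M)$ is smooth for some $M$ with
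\begin{equation}\label{introbound}
[M:K]\leq p^{\jac(C)/p}\leq p^{2g(K)/(p-1)}
\end{equation}
(see Corollary \ref{bound}).
Both the conclusion and the hypothesis of Theorem \ref{intro1} are optimal:

\begin{thm}[See Propositions \ref{realize} and \ref{converse} for the precise statements]\label{intro2}\leavevmode
\begin{enumerate}
\item
Suppose that $K'/K$ is modular.
If $p$ is odd, every finite family in $K'\setminus K$ occurs in Theorem \ref{intro1} for some $C$.
If $p=2$, a family occurs if and only if each degree appears in it an even number of times.
In particular, the first inequality in (\ref{introbound}) is sharp.
\item
If $K'/K$ is not modular, then Theorem \ref{intro1}.1 fails for some $C$.
Moreover, St\"ohr's inequality holds along the tower $(K'_{i})$ for all $C$ if and only if $K'/K$ is modular.
\end{enumerate}
\end{thm}

For non-modular $K'$, the degree of the smallest subextension with the same genus as $K'$ is unbounded even for a fixed curve (Example \ref{unbounded}).
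The number of its generators is still at most $2(g(K)-g(K'))/(p-1)$ (Corollary \ref{bound}.2).

We deduce Theorem \ref{intro1} from results which hold in every dimension.
First, Theorem \ref{q} extends \cite[Theorem 0.2]{NT} to all finite purely inseparable extensions.
This step uses Tate's trace \cite{Ta}, and its case of exponent one is a local form of the canonical bundle formula used in \cite{PW}.
Next, for modular extensions, we compare consecutive steps by means of the Frobenius map and obtain the following.

\begin{thm}[See Theorem \ref{modular} for the precise statement]\label{intro3}
Let $X$ be a normal proper geometrically integral variety over $K$, and suppose that $K'/K$ is modular.
For $i\geq1$, there is a canonical coherent torsion sheaf $\cP_{i}$ on the normalization of $X\otimes_{K}K'_{i}$, which is zero for $i\gg0$, such that the following hold:
\begin{enumerate}
\item
The conductor divisor of $X\otimes_{K}K'$ is $\sum_{i}(p^{i}-1)Z_{i}$, where $Z_{i}$ is the pullback of the divisor of $\cP_{i}$.
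\item
The normalization of $X\otimes_{K}K'$ is defined over a field which is obtained from $K$ by adjoining, for each $i$, at most $h^{0}(\cExt^{1}(\cP_{i},\cO))$ elements of $K'_{i}$.
\end{enumerate}
\end{thm}

For curves and $K'=K^{1/p^{\infty}}$, the recursion behind assertion 1 is close to the algorithm of Bedoya and St\"ohr \cite{BS}.
To prove assertion 2, we embed certain spaces of derivations of the fields of definition into $H^{0}(\cExt^{1}(\cP_{i},\cO))$.

Finally, we consider Picard schemes.
Put $k:=K^{1/p^{\infty}}$ and $g_{i}:=g(K^{1/p^{i}})$, and let $G$ be the affine part of $\Pic^{0}_{C_{k}/k}$.
The description of the $p^{i}$-torsion of $G$ in \cite[Theorem 0.1]{NT} determines $G$ up to isogeny over an algebraic closure.
We determine $G$ up to isomorphism.

\begin{thm}[See Theorem \ref{picard} and Corollary \ref{piclist}]\label{intro4}
Let $W_{i}$ be the group of Witt vectors of length $i$ over $k$.
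Then
$$G\simeq\prod_{i\geq1}W_{i}^{w_{i}},\qquad w_{i}=g_{i-1}-2g_{i}+g_{i+1}.$$
If $K$ is imperfect, a finite product $\prod_{i}W_{i}^{w_{i}}$ arises from some $C$ if and only if $p-1$ divides $2w_{i}$ and $w_{i}\geq(p-1)\sum_{l>i}w_{l}$ for all $i$.
\end{thm}

For Jacobians with a modulus, a decomposition into Witt groups is given in \cite[Chapter V]{Se} by means of the Artin--Hasse exponential.
We adapt that method to the quotients of unit groups studied by Brion \cite{Br}.

The paper is organized as follows.
Section \ref{notes} collects facts on purely inseparable extensions, and Section \ref{conductors} calculates conductors.
In Sections \ref{modularsection} and \ref{curves}, we prove Theorems \ref{intro3} and \ref{intro1}, respectively.
Section \ref{examples} contains the examples which prove Theorem \ref{intro2}.
In Section \ref{picsection}, we prove Theorem \ref{intro4}.

\subsection*{Notation}
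The field $K$ has characteristic $p>0$, and $[K:K^{p}]$ may be infinite.
The letters $K',M,M'$ denote subextensions of $K^{1/p^{\infty}}/K$.
Juxtaposition of subrings or subfields denotes their compositum.
Let $S\subset T$ be rings with $T^{p}\subset S$.
A family in $T$ is {\it $p$-independent} (resp.\,a {\it $p$-basis}) over $S$ if its monomials with all exponents less than $p$ are linearly independent (resp.\,a basis of $T$) over $S$.
The differentials of a $p$-basis form a basis of $\Omega_{T/S}$.

\section{Notes on purely inseparable extensions}\label{notes}
In this section, we prepare three elementary lemmas.

\begin{not-set}\label{setting}
Let $X$ be a normal integral scheme which is geometrically reduced over $K$.
We assume that $X$ is of finite type over $K$, or is the spectrum of a ring essentially of finite type over $K$.
Let $F$ be its function field.
Then $F_{M}:=F\otimes_{K}M$ is a field, and we write $X(M)$ for the normalization of $X$ in $F_{M}$.
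The map $X(M)\to X$ is a homeomorphism, so we regard the structure sheaf $\cO(M)$ of $X(M)$ as a subsheaf of the constant sheaf $F_{M}$ on $X$.
It is finite over $\cO_{X}\otimes_{K}M$, and $X(M)$ satisfies the same assumptions over $M$.
If $X=\Spec R$, we write $X(M)=\Spec R(M)$.
If $R$ is a discrete valuation ring, so is $R(M)$.
\end{not-set}

The first lemma is an instance of Weil's construction of the field of definition of a linear subspace.

\begin{lem}\label{def}
There is a finite subextension $\df(M)$ of $M/K$ with the following properties:
\begin{enumerate}
\item
For $K\subset N\subset M$, we have $\cO(N)\otimes_{N}M=\cO(M)$ if and only if $N\supset\df(M)$.
In this case, $\df(N)=\df(M)$.
\item
If $D\in\Der_{K}(M)$ and the derivation $1\otimes D$ of $F_{M}$ preserves $\cO(M)$, then $D$ kills $\df(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
By taking the compositum over a finite affine cover, we may assume that $X=\Spec R$.
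Choose a $K$-basis $(e_{a})_{a\in I}$ of $F$ and a subset $J\subset I$ such that $(e_{b})_{b\in J}$ gives an $M$-basis of $F_{M}/R(M)$.
Then $R(M)$ has a unique $M$-basis of the form
$$w_{a}=e_{a}-\sum_{b\in J}c_{ab}e_{b}\qquad(a\in I\setminus J).$$
Let $\df(M)$ be the field generated over $K$ by the $c_{ab}$.

If $N\supset\df(M)$, all $w_{a}$ lie in $R(M)\cap F_{N}=R(N)$, and hence $R(N)\otimes_{N}M=R(M)$.
Conversely, this equality implies that $(e_{b})_{b\in J}$ gives an $N$-basis of $F_{N}/R(N)$.
The same construction for $N$ then yields the same $c_{ab}$.
This proves assertion 1.
A finite set of generators of $R(M)$ over $R\otimes_{K}M$ lies in $F_{N}$ for some finite subextension $N/K$, so $\df(M)$ is finite over $K$.
Finally, $(1\otimes D)w_{a}=-\sum_{b\in J}D(c_{ab})e_{b}$ lies in $R(M)$ only if it is zero.
This proves assertion 2.
\end{proof}

\begin{lem}\label{pbasis}\leavevmode
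\begin{enumerate}
\item
Let $S\subset T$ be a finite extension of discrete valuation rings with $T^{p}\subset S$.
Take lifts of a $p$-basis of the residue field extension, and add a uniformizer of $T$ if the ramification index is not $1$.
The result is a $p$-basis of $T$ over $S$.
\item
Suppose that $X=\Spec R$ for a discrete valuation ring $R$.
If $M\subset M'\subset M^{1/p}$, then $R(M')$ has a $p$-basis over $R(M)$.
Moreover, $R^{1/p}$ has a finite $p$-basis over $R(K^{1/p})$.
\end{enumerate}
\end{lem}

\begin{proof}
In assertion 1, the ramification index is $1$ or $p$.
The monomials in question form a basis of $T$ modulo the maximal ideal of $S$, and $T$ is finite free over $S$.
Hence they form a basis of $T$.

For assertion 2, put $N:=M\df(M')$.
By assertion 1, $R(N)$ has a $p$-basis over $R(M)$.
Since $R(M')=R(N)\otimes_{N}M'$, it suffices to add a $p$-basis of $M'$ over $N$.
Since $R$ is essentially of finite type over $K$, the ring $R^{1/p}$ is finite over $R\otimes_{K}K^{1/p}$.
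Thus the last claim follows from assertion 1.
\end{proof}

The next lemma belongs to the classical theory of modular extensions (cf.\,\cite{Sw}, \cite{Wa}).

\begin{lem}\label{modcrit}
The following are equivalent:
\begin{enumerate}
\item
$K'/K$ is modular.
\item
For every $i\geq1$, the fields $K'_{i+1}$ and $(K'_{i-1})^{1/p}$ are linearly disjoint over $K'_{i}$.
\item
For every $i\geq1$ and every subset $\Theta\subset K'_{i+1}$ which is $p$-independent over $K'_{i}$, the subset $\Theta^{p}\subset K'_{i}$ is $p$-independent over $K'_{i-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have 1$\Rightarrow$2 because $K'_{i}\subset(K'_{i-1})^{1/p}\subset K^{1/p^{i}}$.
Applying the Frobenius map to linear relations among monomials gives 2$\Leftrightarrow$3.
Assume condition 3, and let $\Theta$ be a $p$-basis of $K'_{l+1}$ over $K'_{l}$, where $l\geq i$.
By induction on $i$, the set $\Theta^{p^{i}}$ is $p$-independent over $K'_{l-i}$.
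Hence $\Theta$ is $p$-independent over $(K'_{l-i})^{1/p^{i}}$, which contains $K'_{l}K^{1/p^{i}}$.
Thus $K'_{l+1}$ and $K'_{l}K^{1/p^{i}}$ are linearly disjoint over $K'_{l}$ for all $l\geq i$.
Condition 1 follows from the transitivity of linear disjointness.
\end{proof}

\section{Conductors of purely inseparable base changes}\label{conductors}
In this section, we calculate conductors and $\delta$-invariants without assuming modularity.

Let $R$ be a discrete valuation ring which is geometrically reduced and essentially of finite type over $K$.
Write $\varpi$ for a uniformizer, $L$ for the residue field, and $v$ for the valuation with $v(\varpi)=1$.
We extend $v$ to every $F_{M}$, with rational values.
For a nonzero ideal $\fa$ of $R(M)$, we write $v(\fa)$ for the value of a generator.

\begin{not-dfn}\leavevmode
\begin{enumerate}
\item
For $M\subset M'$, the {\it conductor} $\cC(M'/M)$ is the largest ideal of $R(M')$ contained in $R(M)\otimes_{M}M'$.
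\item
If $M/K$ is finite, we put $\delta(M):=\length_{R}\bigl(R(M)/(R\otimes_{K}M)\bigr)$.
\item
We put $\Jac(R):=\Fitt_{d}\Omega_{R/K}$, where $d$ is the transcendence degree of $F/K$.
\end{enumerate}
\end{not-dfn}

\begin{thm}\label{q}
Suppose that $n:=[M:K]$ is finite, and let $e$ be the ramification index of $R(M)$ over $R$.
\begin{enumerate}
\item
For any $K$-basis $\theta_{1},\ldots,\theta_{n}$ of $M$, put
$$q(M):=\sup_{f_{1},\ldots,f_{n-1}\in F}v(\theta_{n}-f_{1}\theta_{1}-\cdots-f_{n-1}\theta_{n-1}).$$
Then $q(M)$ is finite and independent of the basis, and
$$v(\cC(M/K))=q(M)-1+\frac{1}{e},\qquad\delta(M)=\frac{n}{2}\,v(\cC(M/K)).$$
\item
Suppose that $M=K(x_{1}^{1/p},\ldots,x_{r}^{1/p})$ with $x_{a}\in K$ and $n=p^{r}$.
The module $\Omega^{r}_{R/\F_{p}}$ is free, and we can write $dx_{1}\wedge\cdots\wedge dx_{r}=\varpi^{\nu}\omega$ with $\omega$ not divisible by $\varpi$.
Then
$$v(\cC(M/K))=\frac{(p-1)\nu}{p},\qquad\delta(M)=\frac{(p-1)p^{r-1}\nu}{2}.$$
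Moreover, $e=p$ if $\omega$ maps to $0$ in $\Omega^{r}_{L/\F_{p}}$, and $e=1$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{q}.1]
Put $A:=R\otimes_{K}M$, $B:=R(M)$, and $\cC:=\cC(M/K)$.
Let $\lambda\colon F_{M}\to F$ be the extension of a nonzero $K$-linear map $M\to K$.
The form $\lambda(yz)$ is nondegenerate on $M$, so the lattice $A$ is self-dual.
Since $BA=B$, the dual lattice of $B$ is
\begin{equation}\label{dual}
\{y\in F_{M}\mid\lambda(yB)\subset R\}=\{y\in F_{M}\mid yB\subset A\}=\cC.
\end{equation}
Hence $\length_{R}(B/A)=\length_{R}(A/\cC)$, and $2\delta(M)=\length_{R}(B/\cC)=n\,v(\cC)$.

Now let $\lambda$ be the coefficient of $\theta_{n}$, so that $q(M)=\sup\{v(z)\mid\lambda(z)=1\}$.
By (\ref{dual}), an element $y\neq0$ lies outside $\cC$ if and only if there is $z$ with $v(z)\geq v(y)$ and $\lambda(z)=\varpi^{-1}$.
This means that $v(y)\leq q(M)-1$.
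Since $\cC\neq0$ and $v(F_{M}^{\times})=e^{-1}\Z$, the assertion follows.
\end{proof}

\begin{prop}\label{fitting}\leavevmode
\begin{enumerate}
\item
For $M\subset M'$, we have $\cC(M'/K)=\cC(M/K)\,\cC(M'/M)$.
\item
If $M\subset K^{1/p}$, then $\cC(M/K)=(\Fitt_{0}\Omega_{R(M)/R\otimes_{K}M})^{p-1}$.
\item
For $M=K^{1/p}$, we have $v(\Jac(R))=p\,v(\Fitt_{0}\Omega_{R(M)/R\otimes_{K}M})$.
\end{enumerate}
\end{prop}

\begin{proof}
Conductors of finite ring extensions, differentials, and Fitting ideals commute with flat base change.
In assertions 1 and 2, we may therefore replace $M$ and $M'$ with $\df(M)$ and $\df(M)\df(M')$, and assume that both are finite over $K$.

Let $\lambda\colon M\to K$ be a nonzero $K$-linear map and $\lambda'\colon M'\to M$ a nonzero $M$-linear map.
By (\ref{dual}), for $y\in F_{M'}$ we have
$$\lambda\lambda'(yR(M'))\subset R\iff\lambda'(yR(M'))\subset\cC(M/K)\iff y\in\cC(M/K)\,\cC(M'/M).$$
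Applying (\ref{dual}) to $\lambda\lambda'$, we obtain assertion 1.

Next, we prove assertion 2.
Let $\xi_{1},\ldots,\xi_{r}$ be a $p$-basis of $M$ over $K$, and $\eta_{1},\ldots,\eta_{r}$ a $p$-basis of $R(M)$ over $R$.
The matrix $J:=(\partial\xi_{a}/\partial\eta_{b})$ presents $\Omega_{R(M)/R\otimes_{K}M}$.
Let $\lambda,\mu\colon F_{M}\to F$ be the coefficients of $\prod_{a}\xi_{a}^{p-1}$ and $\prod_{a}\eta_{a}^{p-1}$ in the respective monomial bases.
There is $c\in F_{M}$ with $\mu(y)=\lambda(cy)$ for all $y$.
The Gram matrix of $\mu(yz)$ in the monomial basis of $R(M)$ is a permutation matrix, so $R(M)$ is self-dual for $\mu$.
By (\ref{dual}), $c$ generates $\cC(M/K)$.

Regard $F_{M}\otimes_{F}F_{M}$ as an $F_{M}$-algebra through the second factor, and put
$$u_{a}:=\xi_{a}\otimes1-1\otimes\xi_{a},\qquad w_{a}:=\eta_{a}\otimes1-1\otimes\eta_{a}.$$
This algebra is $F_{M}[w_{1},\ldots,w_{r}]/(w_{1}^{p},\ldots,w_{r}^{p})$.
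If $I$ is its maximal ideal, then $u\equiv Jw$ modulo $I^{2}$, and $I^{r(p-1)+1}=0$.
An invertible linear substitution of the $w_{a}$ acts on the line $I^{r(p-1)}$ by $\det^{p-1}$, as one checks on diagonal and elementary matrices.
Therefore,
$$\prod_{a}u_{a}^{p-1}=(\det J)^{p-1}\prod_{a}w_{a}^{p-1}.$$
Apply $\mu\otimes1$ to this equality.
The right-hand side gives $(\det J)^{p-1}$.
The left-hand side is killed by $c\otimes1-1\otimes c\in I$, so it gives $c\,(\lambda\otimes1)(\prod_{a}u_{a}^{p-1})=c$.
Thus $c=(\det J)^{p-1}$, and assertion 2 holds.

Finally, put $S_{0}:=KR^{p}$ and $S:=R(K^{1/p})^{p}$.
By Lemma \ref{pbasis}.2, $R$ has a finite $p$-basis $(t_{a})$ over $S$.
The defining relations $T_{a}^{p}-t_{a}^{p}$ have coefficients in $S_{0}$, and hence
$$\Omega_{R/K}=\Omega_{R/S_{0}}=(\Omega_{S/S_{0}}\otimes_{S}R)\oplus\bigoplus_{a}R\,dt_{a}.$$
The first summand is torsion, so the second has rank $d$, and $\Jac(R)=(\Fitt_{0}\Omega_{S/S_{0}})R$.
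The Frobenius map identifies $R\otimes_{K}K^{1/p}\subset R(K^{1/p})$ with $S_{0}\subset S$.
This proves assertion 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{q}.2]
In the preceding proof, take $\xi_{a}=x_{a}^{1/p}$, and choose the $\eta_{a}$ as in Lemma \ref{pbasis}.1.
Applying Lemma \ref{pbasis}.2 to $R(M)\subset R(K^{1/p})\subset R^{1/p}$, we extend $(\eta_{a})$ to a $p$-basis of $R^{1/p}$ over $R$.
Hence $\Omega_{R/\F_{p}}$ has a basis containing the differentials of the elements $y_{a}:=\eta_{a}^{p}$.
Since $dx_{a}=\sum_{b}(\partial\xi_{a}/\partial\eta_{b})^{p}dy_{b}$, we have
$$dx_{1}\wedge\cdots\wedge dx_{r}=(\det J)^{p}\,dy_{1}\wedge\cdots\wedge dy_{r}.$$
Thus $\nu=p\,v(\det J)$, and the two formulas follow from Proposition \ref{fitting}.2 and Theorem \ref{q}.1.
If $e=p$, one of the $y_{a}$ is a uniformizer of $R$, so $\omega$ maps to $0$.
If $e=1$, the residue classes of the $y_{a}$ are $p$-independent over $L^{p}$, so $\omega$ does not map to $0$.
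\end{proof}

\begin{rem}
The case $r=1$ gives \cite[Theorem 0.2]{NT}.
Indeed, the invariant $q=\sup_{t\in R}v(t^{p}-x_{1})$ used there is at most $\nu+1$, so we can write $x_{1}=t^{p}+u\varpi^{q}$ with a unit $u$.
If $p\nmid q$, then $\nu=q-1$ and $\omega=qu\,d\varpi+\varpi\,du$, so $e=p$.
If $p\mid q$, the residue class of $u$ is not a $p$-th power by the maximality of $q$.
Then $\nu=q$, $\omega=du$, and $e=1$.
\end{rem}

\section{The case of modular extensions}\label{modularsection}
In this section, we introduce the sheaves $\cP_{i}$ and show that they control both conductors and fields of definition.
Let $X$ be as in Notation-Setting \ref{setting}, and suppose that $K'/K$ is modular.

\begin{not-dfn}\label{P}
Put $\cO_{i}:=\cO(K'_{i})$ and $F_{i}:=F_{K'_{i}}$, so that $\cO_{i+1}^{p}\subset\cO_{i}$.
For $i\geq1$, define
\begin{gather*}
\cQ_{i}:=\Omega_{\cO_{i}/K'_{i}\cO_{i-1}},\qquad
\cP_{i}:=\Omega_{\cO_{i}/K'_{i}\cO_{i-1}\cO_{i+1}^{p}},\\
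m_{i}:=\dim_{K'_{i}}H^{0}\bigl(X,\cExt^{1}_{\cO_{i}}(\cP_{i},\cO_{i})\bigr).
\end{gather*}
The sheaves $\cQ_{i}$ and $\cP_{i}$ are coherent torsion $\cO_{i}$-modules, and $m_{i}$ is finite if $X$ is proper.
Let $E$ be the compositum of the fields $\df(K'_{i})$ for all $i\geq0$.
For $i\gg0$ we have $K'_{i-1}\supset\df(K')$, and then $\df(K'_{i})=\df(K')$ and $\cQ_{i}=\cP_{i}=0$ by Lemma \ref{def}.
In particular, $E$ is finite over $K$ and contains $\df(K')$.
\end{not-dfn}

\begin{thm}[cf.\,Theorem \ref{intro3}]\label{modular}\leavevmode
\begin{enumerate}
\item
Suppose that $X=\Spec R$ with $R$ as in Section \ref{conductors}, and put $z_{l}:=v(\Fitt_{0}\cP_{l})$.
Then
$$v(\cC(K'_{i}/K))=\sum_{l\geq1}(p^{l}-p^{\max\{l-i,0\}})z_{l},\qquad v(\cC(K'/K))=\sum_{l\geq1}(p^{l}-1)z_{l}.$$
If $K'\supset K^{1/p}$, then $v(\Jac(R))=\sum_{l\geq1}p^{l}z_{l}$.
\item
For any $X$, there are subsets $S_{i}\subset K'_{i}$ with $\#S_{i}\leq m_{i}$ such that $E=K(\bigcup_{i\geq1}S_{i})$.
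\end{enumerate}
\end{thm}

Modularity enters through the following lemma.

\begin{lem}\label{exact}
In the situation of Theorem \ref{modular}.1, put $R_{i}:=R(K'_{i})$, and let $\phi\colon R_{i+1}\to R_{i}$ be the $p$-th power map.
Then $db\otimes1\mapsto d(b^{p})$ defines an exact sequence
$$0\to\phi^{\ast}\cQ_{i+1}\to\cQ_{i}\to\cP_{i}\to0\qquad(i\geq1).$$
\end{lem}

\begin{proof}
The map $b\mapsto d(b^{p})$ is a derivation along $\phi$ which kills $K'_{i+1}R_{i}$.
Hence the first map is well defined, and its cokernel is $\cP_{i}$.
We prove that it is injective.

Put $V_{i}:=\Omega_{K'_{i}/K'_{i-1}}$.
By Lemma \ref{pbasis}.2, $\Omega_{R_{i}/R_{i-1}}$ is free, so it embeds into $\Omega_{F_{i}/F_{i-1}}=V_{i}\otimes_{K'_{i}}F_{i}$.
Its quotient by $V_{i}\otimes_{K'_{i}}R_{i}$ is $\cQ_{i}$.
Therefore,
$$\cQ_{i}\subset V_{i}\otimes_{K'_{i}}(F_{i}/R_{i}).$$
Since $\phi$ is an injective local homomorphism of discrete valuation rings, it is flat, and $\phi^{\ast}(F_{i+1}/R_{i+1})=F_{i}/R_{i}$.
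The inclusion for $i+1$ thus gives
$$\phi^{\ast}\cQ_{i+1}\subset(V_{i+1}\otimes_{K'_{i+1},\phi}K'_{i})\otimes_{K'_{i}}(F_{i}/R_{i}).$$
Under these inclusions, our map is induced by the $K'_{i}$-linear map
$$V_{i+1}\otimes_{K'_{i+1},\phi}K'_{i}\to V_{i}:\ d\theta\otimes1\mapsto d(\theta^{p}).$$
The latter is injective by Lemma \ref{modcrit}.3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}.1]
By Lemma \ref{exact}, we have $v(\Fitt_{0}\cQ_{i})=p\,v(\Fitt_{0}\cQ_{i+1})+z_{i}$.
Hence $v(\Fitt_{0}\cQ_{i})=\sum_{l\geq i}p^{l-i}z_{l}$.
By Propositions \ref{fitting}.1 and \ref{fitting}.2,
$$v(\cC(K'_{i}/K))=(p-1)\sum_{h=1}^{i}\sum_{l\geq h}p^{l-h}z_{l}=\sum_{l\geq1}(p^{l}-p^{\max\{l-i,0\}})z_{l}.$$
Taking $i$ large, we obtain the formula for $K'$.
The formula for $\Jac(R)$ follows from Proposition \ref{fitting}.3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}.2]
We first replace the tower $(K'_{i})$ with a tower of finite extensions.
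For $i\geq0$, let $E_{i}$ be the compositum of the fields
$$\df(K'_{l})\quad(0\leq l\leq i)\qquad\text{and}\qquad\df(K'_{l})^{p^{l-i}}\quad(l>i).$$
Then $E_{0}=K$, $E_{i}=E$ for $i\gg0$, and $\df(K'_{i})\subset E_{i}\subset K'_{i}$.
Moreover, for $i\geq1$ we have
\begin{equation}\label{tower}
E_{i}^{p}\subset E_{i-1},\qquad E_{i}=E_{i-1}E_{i+1}^{p}\df(K'_{i}).
\end{equation}
By Lemma \ref{def}.1, $\cO_{i}=\cO(E_{i})\otimes_{E_{i}}K'_{i}$ and $\df(E_{i})=\df(K'_{i})$ for every $i$.

Fix $i\geq1$ and put
$$\mathcal{A}:=E_{i}\,\cO(E_{i-1})\,\cO(E_{i+1})^{p}\subset\cO(E_{i}),\qquad\cP:=\Omega_{\cO(E_{i})/\mathcal{A}}.$$
We have $K'_{i}\mathcal{A}=K'_{i}\cO_{i-1}\cO_{i+1}^{p}$, and hence $\cP\otimes_{E_{i}}K'_{i}=\cP_{i}$.
Since $\cP$ is a coherent torsion sheaf, $\cExt^{1}(\cP,\cO(E_{i}))=\cHom(\cP,F_{E_{i}}/\cO(E_{i}))$.
Flat base change therefore gives
$$\dim_{E_{i}}\Hom(\cP,F_{E_{i}}/\cO(E_{i}))=m_{i}.$$

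Let $D$ be a derivation of $E_{i}$ over $E_{i-1}E_{i+1}^{p}$.
The derivation $1\otimes D$ of $F_{E_{i}}$ kills $\cO(E_{i-1})$ and $\cO(E_{i+1})^{p}$, and it maps $E_{i}$ into $\cO(E_{i})$.
Hence the induced derivation $\cO(E_{i})\to F_{E_{i}}/\cO(E_{i})$ kills $\mathcal{A}$.
We obtain an $E_{i}$-linear map
$$\Der_{E_{i-1}E_{i+1}^{p}}(E_{i})\to\Hom(\cP,F_{E_{i}}/\cO(E_{i})).$$
If $D$ lies in its kernel, then $1\otimes D$ preserves $\cO(E_{i})$.
By Lemma \ref{def}.2, $D$ kills $\df(E_{i})=\df(K'_{i})$, and so $D=0$ by (\ref{tower}).
Thus the map is injective.
Consequently, a $p$-basis $S_{i}$ of $E_{i}$ over $E_{i-1}E_{i+1}^{p}$ has at most $m_{i}$ elements.

Put $N:=K(\bigcup_{i}S_{i})\subset E$.
By induction on $i$, we have $E_{i}\subset NE^{p}$ for all $i$.
Hence $E=NE^{p}$, and so $E=NE^{p^{n}}$ for all $n$.
Since $E^{p^{n}}\subset K$ for large $n$, we conclude that $E=N$.
\end{proof}

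\section{Relation between genus changes and fields of definition}\label{curves}
In this section, we prove Theorem \ref{intro1} together with its local version.

Let $X$ be either a regular proper geometrically integral curve over $K$, or the spectrum of a ring $R$ as in Section \ref{conductors} whose residue field is finite over $K$.
Put
$$\gamma(M):=\dim_{M}H^{0}\bigl(X,\cO(M)/(\cO_{X}\otimes_{K}M)\bigr),\quad\jac(X):=\sum_{x}\dim_{K}\cO_{X,x}/\Jac(\cO_{X,x}),$$
where $x$ runs over the closed points.
For a proper curve, we have $\gamma(M)=g(K)-g(M)$.
By Lemma \ref{def}, a subextension $N\subset M$ satisfies $\gamma(N)=\gamma(M)$ if and only if $N\supset\df(M)$.

\begin{thm}\label{main}
Suppose that $K'/K$ is modular.
Then there exist $\alpha_{1},\ldots,\alpha_{s}\in K'\setminus K$, of degrees $d_{1},\ldots,d_{s}$ over $K$, such that the following hold:
\begin{enumerate}
\item
$2\gamma(K'_{i})=\sum_{j}(d_{j}-\max\{1,d_{j}/p^{i}\})$ for all $i\geq0$, and $2\gamma(K')=\sum_{j}(d_{j}-1)$.
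\item
$K(\alpha_{1},\ldots,\alpha_{s})$ is the smallest subextension $E$ of $K'/K$ such that $\gamma(E\cap K^{1/p^{i}})=\gamma(K'_{i})$ for all $i$.
It satisfies $\gamma(E)=\gamma(K')$.
\item
If $K'\supset K^{1/p}$, then $\jac(X)=\sum_{j}d_{j}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be the local ring at a closed point $x$, with residue field $L_{x}$ and valuation $v_{x}$.
For any nonzero $h\in R(M)$, we have
\begin{equation}\label{degree}
\dim_{M}R(M)/(h)=[L_{x}:K]\,v_{x}(h).
\end{equation}
Indeed, both sides are additive in $h$, so it suffices to treat $h=\varpi$.
Since $R\otimes_{K}M$ has finite codimension in $R(M)$, the left-hand side is then $\dim_{M}(R\otimes_{K}M)/(\varpi)=[L_{x}:K]$.
Theorem \ref{q}.1, applied to $\df(M)$, gives
$$2\gamma(M)=\sum_{x}[L_{x}:K]\,v_{x}(\cC(M/K)).$$
A module $P$ of finite length over a discrete valuation ring $T$ is isomorphic to $\Ext^{1}_{T}(P,T)$.
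Hence (\ref{degree}) gives $m_{i}=\sum_{x}[L_{x}:K]\,v_{x}(\Fitt_{0}\cP_{i})$.
Let $d_{1},\ldots,d_{s}$ be the family in which $p^{i}$ appears exactly $m_{i}$ times for each $i\geq1$.
Summing Theorem \ref{modular}.1 over $x$, we obtain assertions 1 and 3 for this family.

The smallest field in assertion 2 is the field $E$ of Notation-Definition \ref{P}, and it contains $\df(K')$.
By Theorem \ref{modular}.2, after adding zeros to the list of generators, we have $E=K(\alpha_{1},\ldots,\alpha_{s})$ with $\alpha_{j}^{d_{j}}\in K$.
It remains to arrange that $\alpha_{j}$ has degree exactly $d_{j}$.
We may assume that $s>0$, and we put $p^{n}:=\max_{j}d_{j}$.
By assertion 1, $\gamma(K'_{n})>\gamma(K'_{n-1})$, so $E$ is not contained in $K^{1/p^{n-1}}$.
After renumbering, $\alpha_{1}$ therefore has degree $d_{1}=p^{n}$.
If $\alpha_{j}$ has degree less than $d_{j}$, replace it with $\alpha_{j}+\alpha_{1}^{d_{1}/d_{j}}$.
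This element has degree $d_{j}$, and the generated field does not change.
\end{proof}

\begin{rem}\label{multiplicity}
Put $\Delta_{i}:=\gamma(K'_{i})-\gamma(K'_{i-1})$.
Assertion 1 says that $\Delta_{i}=\frac{p-1}{2}\sum_{d_{j}\geq p^{i}}d_{j}/p^{i}$.
It follows that
\begin{equation}\label{count}
\#\{j\mid d_{j}=p^{i}\}=\frac{2}{p-1}(\Delta_{i}-p\Delta_{i+1}).
\end{equation}
Thus assertion 1 determines the $d_{j}$ up to order, and it implies St\"ohr's inequality $\Delta_{i}\geq p\Delta_{i+1}$ for every modular extension.
If $p=2$, each degree appears an even number of times.
\end{rem}

\begin{cor}\label{bound}\leavevmode
\begin{enumerate}
\item
If $K'/K$ is modular, then $[\df(K'):K]\leq\prod_{j}d_{j}\leq p^{2\gamma(K'_{1})/(p-1)}$.
In particular, $X(M)$ is geometrically regular over $M$ for some $M$ with $[M:K]\leq p^{\jac(X)/p}$.
\item
For an arbitrary purely inseparable extension $M/K$, the field $\df(M)$ is generated over $K$ by at most $2\gamma(M)/(p-1)$ elements.
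\end{enumerate}
\end{cor}

\begin{proof}
We have $d_{j}\leq p^{d_{j}/p}$ and $\sum_{j}d_{j}/p=2\gamma(K'_{1})/(p-1)$.
This gives the inequalities in assertion 1.
For the last claim there, take $K'=K^{1/p^{\infty}}$ and $M=\df(K')$.

For assertion 2, we may assume that $M=\df(M)$.
Put $N:=KM^{p}$, and apply Theorem \ref{main} to $X(N)$ and the modular extension $M/N$.
All the $d_{j}$ equal $p$, and the field $E$ is $M$ because $M=\df(M)$.
Hence $M$ is generated over $KM^{p}$ by $2(\gamma(M)-\gamma(N))/(p-1)$ elements.
As at the end of Section \ref{modularsection}, these elements generate $M$ over $K$.
\end{proof}

\section{Examples}\label{examples}
In this section, we prove the following two propositions.
Together with Remark \ref{multiplicity}, they give Theorem \ref{intro2}.
Here a curve means a regular proper geometrically integral curve.

\begin{prop}\label{realize}
Let $K'/K$ be modular, and let $\alpha_{1},\ldots,\alpha_{s}\in K'\setminus K$.
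If $p=2$, suppose that each degree appears an even number of times.
Then there is a curve over $K$ for which Theorem \ref{main} holds with these elements, and for which $\df(K')=K(\alpha_{1},\ldots,\alpha_{s})$.
\end{prop}

For instance, let $K'=K^{1/p^{\infty}}$, and let $\alpha_{1},\ldots,\alpha_{s}\in K^{1/p}$ be $p$-independent over $K$, with $s$ even if $p=2$.
The resulting curve $C$ has $\jac(C)=ps$, and $C(M)$ is smooth only if $[M:K]\geq p^{s}$.
So the first inequality in (\ref{introbound}) is attained, over a suitable field, for every possible Jacobian number.

\begin{prop}\label{converse}
If $K'/K$ is not modular, there are a curve over $K$ and an integer $i\geq1$ with $\Delta_{i}=0$ and $\Delta_{i+1}>0$.
\end{prop}

For Proposition \ref{realize}, we may assume that $s>0$.
Since $K$ is then infinite, we may translate the $\alpha_{j}$ by elements of $K$ and assume that they are distinct.
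Put $N:=K(\alpha_{1},\ldots,\alpha_{s})$.
Over each of the fields $M=K'_{i}$ and $M=N\cap K^{1/p^{i}}$, the degree of $\alpha_{j}$ is $\max\{1,d_{j}/p^{i}\}$.
It therefore suffices to find a curve with the following two properties:
\begin{itemize}
\item[(a)]
For these fields $M$, we have $2\gamma(M)=\sum_{j}(d_{j}-[M(\alpha_{j}):M])$.
\item[(b)]
If $M\subset K'$ and $\gamma(M)=\gamma(K')$, then $M\supset N$.
\end{itemize}
Assertion 3 of Theorem \ref{main} then follows from the uniqueness of the $d_{j}$.

\subsection*{(1): Proposition \ref{realize} in the case where $p$ is odd}
Let $C$ be the curve whose function field is defined by
$$y^{2}=\prod_{j}(x-\alpha_{j})^{d_{j}}.$$
For any $M$, put $d'_{j}:=[M(\alpha_{j}):M]$.
Since $d_{j}/d'_{j}$ is odd, $F_{M}$ is also defined by $y^{2}=\prod_{j}(x-\alpha_{j})^{d'_{j}}$, and this polynomial is squarefree in $M[x]$.
Hence $g(M)=\lceil\frac{1}{2}\sum_{j}d'_{j}\rceil-1$.
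As all $d_{j}$ and $d'_{j}$ are odd, we get $2\gamma(M)=\sum_{j}(d_{j}-d'_{j})$ for every $M$.
Both (a) and (b) follow.

\subsection*{(2): Proposition \ref{realize} in the case where $p=2$}
Group the given elements into pairs $(\beta_{j},\tau_{j})$, where $1\leq j\leq s/2$, whose two members have the same degree $c_{j}$.
Let $C$ be the curve whose function field is defined by
$$y^{2}+y=\sum_{j}\Bigl(\frac{\tau_{j}}{(x-\beta_{j})^{2}}\Bigr)^{c_{j}}.$$
Replacing a summand $h^{2}$ with $h$, where $h\in M(x)$, does not change $F_{M}$.
Over an algebraic closure, we can thus make all poles simple, so $C$ is geometrically integral.

Let $M$ be as in (a).
Then $\beta_{j}$ and $\tau_{j}$ have the same degree $c'_{j}$ over $M$, and we may replace each $c_{j}$ with $c'_{j}$.
Fix $j$ and put $a:=\tau_{j}^{c'_{j}}$, $b:=\beta_{j}^{c'_{j}}$, and $\pi:=x^{c'_{j}}-b$.
Near $\pi=0$, the function $Y:=\pi y$ satisfies
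\begin{equation}\label{AS}
Y^{2}+\pi Y+a+\pi^{2}h=0,
\end{equation}
where $h\in M(x)$ is regular at $\pi=0$.
These equations and the original one define a double cover of $\mathbb{P}^{1}_{M}$ which is \'etale away from the poles.
The quotient of its structure sheaf by $\cO_{\mathbb{P}^{1}}$ is a line bundle of degree $-\sum_{j}c'_{j}$, so its arithmetic genus is $\sum_{j}c'_{j}-1$.

At the point $\pi=0$, $Y^{2}=a$, the differential over $\F_{2}$ of the left-hand side of (\ref{AS}) is $a^{1/2}d\pi+da$.
If $c'_{j}=1$, the coefficient of $dx$ is nonzero, so the point is smooth.
If $c'_{j}>1$, the differential is $a^{1/2}db+da$.
It is nonzero because $da\neq0$ in $\Omega_{M/\F_{2}}$ and $1,a^{1/2}$ are linearly independent over $M$.
So the point is regular in both cases.
Hence the cover is $C(M)$, and $\gamma(M)=\sum_{j}(c_{j}-c'_{j})$.
This proves (a).
The same argument applies to $M=K'$ and shows that $C(K')$ is smooth.

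Now let $M$ be as in (b), so that $C(M)\otimes_{M}K'=C(K')$.
By (\ref{AS}), the image of the trace map of $C(K')\to\mathbb{P}^{1}_{K'}$ is generated on $\mathbb{A}^{1}$ by $\prod_{j}(x-\beta_{j})$.
This ideal is defined over $M$.
Hence each $\beta_{j}$ is separable over $M$, that is, $\beta_{j}\in M$.
Suppose that $c:=[M(\tau_{j}):M]>1$ for some $j$.
Near $x=\beta_{j}$, the field $F_{M}$ is defined by (\ref{AS}) with $\pi=(x-\beta_{j})^{c}$ and $a=\tau_{j}^{c}\notin M^{2}$.
This model is regular over $x=\beta_{j}$, because its fiber is the spectrum of a field.
It is not smooth there, because both partial derivatives vanish.
This contradicts the smoothness of $C(M)$, and (b) follows.

\subsection*{(3): the case where $K'/K$ is not modular}
We use the following curves.

\begin{lem}\label{test}
Let $b_{1},\ldots,b_{t}\in K$ be $p$-independent over $K^{p}$, and put $L:=K(b_{1}^{1/p},\ldots,b_{t}^{1/p})$.
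The equations
$$y_{l}^{p}=b_{l}+x^{p}y_{l-1}\qquad(1\leq l\leq t,\ y_{0}:=x)$$
define an open subset of a curve over $K$.
For this curve, $\gamma(M)=0$ if and only if $L\otimes_{K}M$ is a field.
\end{lem}

\begin{proof}
Let $U$ be the affine scheme defined by the equations.
The map $x\colon U\to\mathbb{A}^{1}$ is a finite flat universal homeomorphism of degree $p^{t}$.
The Jacobian matrix with respect to $y_{0},\ldots,y_{t-1}$ is $-x^{p}$ times the identity, so $U$ is smooth where $x\neq0$.
Thus $U$ is geometrically integral.
The subscheme $x^{2}=0$ of $U\otimes_{K}M$ is the spectrum of $(L\otimes_{K}M)[x]/(x^{2})$.
If $L\otimes_{K}M$ is a field, $x$ generates the maximal ideal of the point over $x=0$.
Otherwise, the embedding dimension at this point is at least $2$.
In particular, $U$ is regular.

It remains to check that the point at infinity is smooth.
If $x$ has value $-1$ there, then $y_{l}$ has value $-(1+p^{-1}+\cdots+p^{-l})$.
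So the point is totally ramified over $\mathbb{P}^{1}$.
It is therefore a regular $K$-rational point, and hence smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{converse}]
By Lemma \ref{modcrit}, there is $i\geq1$ such that $K'_{i+1}$ and $M^{1/p}$ are not linearly disjoint over $K'_{i}$, where $M:=K'_{i-1}$.
Hence some finite part $b_{1}^{1/p},\ldots,b_{t}^{1/p}$ of a $p$-basis of $M^{1/p}$ over $K'_{i}$ is not $p$-independent over $K'_{i+1}$.
Lemma \ref{test} gives a curve $C'$ over $M$ whose genus does not change over $K'_{i}$ but changes over $K'_{i+1}$.

It suffices to find a curve $C$ over $K$ with $C(M)=C'$.
Write the function field of $C'$ as $M(z,w)$ with $w$ separable over $M(z)$, and put $F:=K(z,w^{p^{i-1}})$.
Since $M^{p^{i-1}}\subset K$, the field $F$ is separable over $K(z)$.
Therefore $F\otimes_{K}M=M(z,w^{p^{i-1}})=M(z,w)$, and the curve with function field $F$ has the required property.
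\end{proof}

\begin{exa}\label{unbounded}
Without modularity, $[\df(M):K]$ has no bound depending only on the curve.
Let $K=\F_{p}(a,b_{1},b_{2})$ be a rational function field.
Take the curve of Lemma \ref{test} with $t=2$, and let $R$ be its local ring at $x=0$.
For $n\geq1$, put
$$\alpha:=a^{1/p^{n}},\qquad\beta:=b_{1}^{1/p}+\alpha b_{2}^{1/p},\qquad M:=K(\alpha,\beta)=\F_{p}(\alpha,\beta,b_{2}).$$
Then $[M:K]\geq p^{n}$ and $b_{2}^{1/p}\notin M$.
We claim that $N:=\df(M)$ equals $M$.

Put $V:=x^{-1}(K+Ky_{1}+Ky_{2})$.
The element $(y_{1}+\alpha y_{2}-\beta)/x$ has $p$-th power $x+\alpha^{p}y_{1}$, so $(V\otimes_{K}M)\cap R(M)\neq0$.
This space is the base change of $(V\otimes_{K}N)\cap R(N)$.
The latter thus contains a nonzero element $(\lambda_{0}+\lambda_{1}y_{1}+\lambda_{2}y_{2})/x$ with $\lambda_{l}\in N$.
Reducing the numerator modulo the maximal ideal, we get
$$0=\lambda_{0}+\lambda_{1}b_{1}^{1/p}+\lambda_{2}b_{2}^{1/p}=(\lambda_{0}+\beta\lambda_{1})+(\lambda_{2}-\alpha\lambda_{1})b_{2}^{1/p}.$$
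Hence $\lambda_{0}=-\beta\lambda_{1}$ and $\lambda_{2}=\alpha\lambda_{1}$, and $\lambda_{1}\neq0$.
So $\alpha,\beta\in N$, as claimed.
\end{exa}

\section{The affine parts of the Picard schemes of regular curves}\label{picsection}
In this section, we prove Theorem \ref{intro4}.
Let $C$ be a regular proper geometrically integral curve over $K$.
Put $k:=K^{1/p^{\infty}}$, $g_{i}:=g(K^{1/p^{i}})$, and
$$G:=\Ker(\Pic_{C_{k}/k}\to\Pic_{C(k)/k}).$$

\begin{thm}\label{picard}
Over $k$, we have $G\simeq\prod_{i\geq1}W_{i}^{g_{i-1}-2g_{i}+g_{i+1}}$.
\end{thm}

\begin{lem}\label{witt}
Let $\fa\subset\fb$ be finite dimensional nilpotent commutative algebras, without unit, over a perfect field $k$.
Let $\phi$ be the $p$-th power map on $V:=\fb/\fa$.
Then the algebraic group $H:=(1+\fb)/(1+\fa)$ is isomorphic to $\prod_{j}W_{n_{j}}$, where the positive integers $n_{j}$ satisfy $\dim\Ker\phi^{i}=\sum_{j}\min\{i,n_{j}\}$ for all $i$.
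\end{lem}

\begin{proof}
Let $V_{l}\subset V$ be the image of the $l$-th power $\fb^{l}$ of the ideal $\fb$.
The space $\Ker\phi$ has the two filtrations $(\Ker\phi\cap V_{l})_{l\geq1}$ and $(\Ker\phi\cap\phi^{n}V)_{n\geq0}$.
Choose a basis $(c_{j})$ of $\Ker\phi$ such that every member of either filtration is spanned by part of this basis; this is possible for any two filtrations.
Let $l_{j}$ and $n_{j}$ be maximal with $c_{j}\in V_{l_{j}}$ and $c_{j}\in\phi^{n_{j}-1}V$.
Choose $b_{j}\in\fb$ such that $b_{j}^{p^{n_{j}-1}}$ represents $c_{j}$.
Using the exact sequences
$$0\to\Ker\phi\cap\phi^{n}V\to\phi^{n}V\to\phi^{n+1}V\to0$$
and descending induction on $n$, we see that the classes of the $b_{j}^{p^{i}}$ with $n\leq i<n_{j}$ form a basis of $\phi^{n}V$.
For $n=0$, this gives a basis of $V$, and also the formula for $\dim\Ker\phi^{i}$.

Let $\mathrm{AH}(T)=\exp(\sum_{n\geq0}T^{p^{n}}/p^{n})\in\Z_{(p)}[[T]]$ be the Artin--Hasse exponential.
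The coefficient of $T^{p^{n}}/p^{n}$ in $\log\prod_{i}\mathrm{AH}(t_{i}T^{p^{i}})$ is the $n$-th ghost component of $(t_{0},t_{1},\ldots)$.
So this product carries addition of Witt vectors to multiplication (cf.\,\cite[Chapter V]{Se}).
Since $b_{j}^{p^{n_{j}}}\in\fa$, we obtain a homomorphism
$$\psi\colon\prod_{j}W_{n_{j}}\to H:\ (t_{j,i})\mapsto\prod_{j}\prod_{0\leq i<n_{j}}\mathrm{AH}(t_{j,i}b_{j}^{p^{i}}).$$
Its differential maps the coordinate vectors to the above basis of $V=\operatorname{Lie}H$.
Both groups are smooth and connected, so $\psi$ is an \'etale isogeny.

Suppose that $\Ker\psi$ is nontrivial, and extend scalars to an algebraic closure.
Then $\Ker\psi$ contains a point of order $p$.
Its components have the form $(0,\ldots,0,t_{j})$, where not all $t_{j}$ are zero.
Write $b_{j}^{p^{n_{j}-1}}=a_{j}+y_{j}$ with $a_{j}\in\fa$ and $y_{j}\in\fb^{l_{j}}$.
Since $\mathrm{AH}(S+T)/\mathrm{AH}(S)\equiv1+T$ modulo $(ST,T^{2})$, we have
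$$\mathrm{AH}(t_{j}(a_{j}+y_{j}))/\mathrm{AH}(t_{j}a_{j})\equiv1+t_{j}y_{j}\mod\fb^{l_{j}+1}.$$
By assumption, the product of the left-hand sides lies in $1+\fa$.
Put $l:=\min\{l_{j}\mid t_{j}\neq0\}$.
It follows that $\sum_{l_{j}=l}t_{j}c_{j}\in V_{l+1}$, which contradicts the choice of $(c_{j})$.
Hence $\psi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{picard}]
Let $A\subset B$ be the finite $k$-algebras of functions on the conductor subschemes of $C_{k}$ and $C(k)$.
The exact sequence of unit sheaves for $C(k)\to C_{k}$ identifies $G$ with the quotient $B^{\times}/A^{\times}$ of the unit group schemes (cf.\,\cite[Section 9.2]{BLR} and \cite{Br}).
Let $\fa$ and $\fb$ be the nilradicals of $A$ and $B$.
Since $C(k)\to C_{k}$ is a universal homeomorphism and $k$ is perfect, we have $A/\fa=B/\fb$.
Hence
$$G=(1+\fb)/(1+\fa),\qquad\fb/\fa=B/A=H^{0}(C,\cO(k)/\cO_{C_{k}}).$$

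Let $R$ be a local ring of $C$.
We have $(R\otimes_{K}k)^{1/p^{i}}=R^{1/p^{i}}\otimes_{K^{1/p^{i}}}k$ and $R^{1/p^{i}}\cap F_{K^{1/p^{i}}}=R(K^{1/p^{i}})$.
Therefore, as in \cite[Lemma 3.2]{NT},
$$\{b\in F_{k}\mid b^{p^{i}}\in R\otimes_{K}k\}=R(K^{1/p^{i}})\otimes_{K^{1/p^{i}}}k.$$
Thus $\dim\Ker\phi^{i}=g_{0}-g_{i}$.
By Lemma \ref{witt}, $G$ is a product of Witt groups, and the number of factors $W_{i}$ is
\[2\dim\Ker\phi^{i}-\dim\Ker\phi^{i-1}-\dim\Ker\phi^{i+1}=g_{i-1}-2g_{i}+g_{i+1}.\qedhere\]
\end{proof}

\begin{cor}\label{piclist}
Suppose that $K$ is imperfect.
An algebraic group over $k$ is isomorphic to $G$ for some $C$ if and only if it is a finite product $\prod_{i}W_{i}^{w_{i}}$ such that $p-1$ divides $2w_{i}$ and $w_{i}\geq(p-1)\sum_{l>i}w_{l}$ for all $i$.
\end{cor}

\begin{proof}
Take $K'=k$.
By Theorem \ref{picard}, the multiplicities $w_{i}$ of a curve are determined by $\Delta_{i}=\sum_{l\geq i}w_{l}$.
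The right-hand side of (\ref{count}) is then
$$\frac{2}{p-1}\Bigl(w_{i}-(p-1)\sum_{l>i}w_{l}\Bigr).$$
The stated conditions say exactly that these numbers are nonnegative integers, so they are necessary.
If $p=2$, these numbers are automatically even.
Since $k$ contains elements of degree $p^{i}$ over $K$ for every $i$, the conditions are sufficient by Proposition \ref{realize}.
\end{proof}

\end{document}
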